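\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{No Laplacian Perfect State Transfer in Trees:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a network of qubits with Heisenberg couplings of unit strength, a single excitation evolves according to the Laplacian matrix of the underlying graph. Coutinho and Liu proved that if this graph is a tree with at least three vertices, then the excitation is never transferred perfectly from one vertex to another.

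We give a short proof of their theorem, starting from the definition. Its two ingredients are a reduction modulo $2$ and the Cauchy--Schwarz inequality, and it has no case analysis. The same proof shows that in any connected graph with at least three vertices, Laplacian perfect state transfer cannot cross a bridge.
\end{abstract}

\section{Introduction}

Let $X$ be a finite simple graph with $n$ vertices and Laplacian matrix $L$, and write $\ee_u$ for the standard basis vector indexed by a vertex $u$. There is \textit{Laplacian perfect state transfer} between distinct vertices $u$ and $v$ at time $t > 0$ if
\[\exp(\ii t L) \ee_u = \gamma \ee_v\]
for some $\gamma \in \C$. The path on two vertices has this property, with $t = \pi/2$. Coutinho and Liu \cite{CoutinhoLiu} proved that it is the only tree that does.

We know of three earlier proofs. The original one starts from a spectral characterization of perfect state transfer, and uses the Matrix-Tree Theorem modulo odd primes to show that $u$ and $v$ are twins. An estimate for twins then bounds the number of vertices, and the remaining graphs are inspected. Chan et al.~\cite[Section 10]{Chan} obtain the theorem from a more general one about fractional revival. They use a divisibility property of the integer eigenvectors of a tree, and again treat twins and small trees separately. Coutinho, Juliano and Spier \cite{CJSTrees} settle the corresponding problem for the adjacency matrix, and remark that their method also covers the Laplacian. It relies on interlacing rational functions, on the equality case of an eigenvalue perturbation bound, and on results from \cite{Bridges} and \cite{CJSPaths}.

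The proof given here has two steps. First, if transfer occurs in any graph, then $\ee_u - \ee_v$ is a sum of eigenvectors with eigenvalues at least $2$. Second, we evaluate the quadratic form of $L$ on one side of a bridge separating $u$ from $v$, and find that there is no room for a third vertex. Spanning trees, twins and small cases play no part. We do not quote any result on state transfer, not even the spectral characterization. Sections \ref{sec:pst} and \ref{sec:trees} contain the whole proof, and Section \ref{sec:other} records some by-products.

Several ingredients come from earlier work. The vectors $\ee_u \pm \ee_v$ are used in \cite{CoutinhoLiu}. Parts (i) and (ii) of Lemma \ref{lem:support} are standard (see Godsil \cite{Godsil} and Kay \cite{Kay}). Part (iii) is a Laplacian form of the fact that perfect state transfer never occurs at time $\pi$, proved for the adjacency matrix by Coutinho, Juliano and Spier \cite[Theorem 14]{CJSPaths}. We claim no novelty for this fact or for the idea of working modulo $2$. The plan of setting it against an estimate coming from bridges is that of \cite{CJSTrees}, which is the closest work to this note. What differs here is the estimate. Instead of finding two eigenvalues that are close together, we need only one that is small, and for this the classical bound on effective resistance across a cut suffices (see Doyle and Snell \cite{DoyleSnell}).

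\section{Laplacian Perfect State Transfer}\label{sec:pst}

The Laplacian matrix of $X$ is $L = D - A$, where $A$ is the adjacency matrix and $D$ is the diagonal matrix of degrees. It is a symmetric integer matrix, and every real vector $\yy$ satisfies
\begin{equation}\label{eq:form}
\yy^T L \yy = \sum_{ab \in E(X)} (\yy_a - \yy_b)^2.
\end{equation}
Hence $L$ is positive semidefinite, and its kernel contains the all-ones vector $\jj$. If $X$ is connected, then $\jj$ spans the kernel. We write
\[L = \sum_{r=0}^d \lambda_r F_r,\]
where $0 = \lambda_0 < \dots < \lambda_d$ are the distinct eigenvalues and $F_r$ is the orthogonal projection onto the $\lambda_r$-eigenspace. Given distinct vertices $u$ and $v$, put
\[\zz^\pm = \ee_u \pm \ee_v \quad \text{and} \quad \Lambda^\pm = \{\lambda_r : F_r \zz^\pm \neq 0\}.\]

\begin{lem}\label{lem:support}
If $X$ has Laplacian perfect state transfer between $u$ and $v$ at time $t$, then the following hold.
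\begin{enumerate}[(i)]
\item $\e^{\ii t \lambda} = 1$ for $\lambda \in \Lambda^+$, and $\e^{\ii t \lambda} = -1$ for $\lambda \in \Lambda^-$. In particular, $0 \notin \Lambda^-$.
\item Every element of $\Lambda^+ \cup \Lambda^-$ is an integer.
\item Every element of $\Lambda^-$ is at least $2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $U = \exp(\ii t L)$, so that $U \ee_u = \gamma \ee_v$. Since $\jj^T U = \jj^T$, we have $\gamma = 1$. Taking complex conjugates gives $U^{-1} \ee_u = \ee_v$, so $U$ swaps $\ee_u$ and $\ee_v$. Thus $U \zz^\pm = \pm \zz^\pm$, and multiplying by $F_r$ yields $\e^{\ii t \lambda_r} F_r \zz^\pm = \pm F_r \zz^\pm$.

(ii) A polynomial $f$ satisfies $f(L) \zz^\pm = 0$ if and only if it vanishes on $\Lambda^\pm$. Therefore
\[p^\pm(x) = \prod_{\lambda \in \Lambda^\pm} (x - \lambda)\]
is the only monic polynomial of its degree with $p^\pm(L) \zz^\pm = 0$. Its coefficients form the unique solution of a linear system with integer entries, so they are rational. In particular the sum $s$ of the elements of $\Lambda^-$ is rational, and $s > 0$ because $\Lambda^-$ is non-empty and omits $0$. If $\lambda \in \Lambda^+ \cup \Lambda^-$, then by (i) both $\lambda$ and $s$ are integer multiples of $\pi/t$. So $\lambda$ is rational, and a rational eigenvalue of an integer matrix is an integer.

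(iii) It remains to exclude $1 \in \Lambda^-$. In that case $\e^{\ii t} = -1$, so by (i) and (ii) the elements of $\Lambda^+$ are even and those of $\Lambda^-$ are odd. Modulo $2$, the vectors $\zz^+$ and $\zz^-$ become the same non-zero vector $\ww$, and the equations $p^\pm(L) \zz^\pm = 0$ become
\[L^{|\Lambda^+|} \ww = 0 \quad \text{and} \quad (L - I)^{|\Lambda^-|} \ww = 0.\]
A power of $x$ and a power of $x-1$ are coprime over the field $\Z_2$. Hence $\ww = 0$, a contradiction.
\end{proof}

\section{No Laplacian Perfect State Transfer in Trees}\label{sec:trees}

An edge of a connected graph is a \textit{bridge separating $u$ from $v$} if its deletion leaves $u$ and $v$ in different components. It need not be incident with either of them.

\begin{thm}\label{thm:bridge}
Let $X$ be a connected graph on $n$ vertices with Laplacian perfect state transfer between $u$ and $v$. If a bridge separates $u$ from $v$, then $n = 2$.
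\end{thm}
\begin{proof}
Let $\yy$ be the characteristic vector of the set of vertices on the same side of the bridge as $u$. Exactly one edge leaves this set, so $\yy^T L \yy = 1$ by \eqref{eq:form}. The orthogonal projection $P = \sum_{\lambda_r \in \Lambda^-} F_r$ fixes $\zz^-$, so
\[(P\yy)^T \zz^- = \yy^T \zz^- = 1.\]
Lemma \ref{lem:support}(iii) and the Cauchy--Schwarz inequality now give
\begin{equation}\label{eq:chain}
1 = \yy^T L \yy = \sum_{r=0}^d \lambda_r \|F_r \yy\|^2 \ \geq \ 2\, \|P\yy\|^2 = \|\zz^-\|^2 \, \|P\yy\|^2 \ \geq \ 1.
\end{equation}
Both inequalities must be equalities. The first forces $F_r \yy = 0$ for every non-zero $\lambda_r$ outside $\Lambda^-$, that is, $\yy = F_0 \yy + P\yy$. The second forces $P\yy = \frac{1}{2} \zz^-$. Therefore
\[\yy - \tfrac{1}{2} (\ee_u - \ee_v) = F_0 \yy\]
is a constant vector. Its entry at $u$ is $1/2$, whereas its entry at any vertex other than $u$ and $v$ would be $0$ or $1$. So there is no other vertex.
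\end{proof}

The theorem of Coutinho and Liu follows at once.

\begin{cor}
Laplacian perfect state transfer does not occur in any tree with at least three vertices.
\end{cor}
\begin{proof}
Given distinct vertices $u$ and $v$ of a tree, any edge of the path joining them is a bridge separating $u$ from $v$.
\end{proof}

\section{Laplacian Perfect State Transfer in Other Cases}\label{sec:other}

The argument also restricts transfer in graphs that are not trees. The \textit{effective resistance} between vertices $u$ and $v$ of a connected graph is
\[R(u,v) = \sum_{r=1}^d \frac{\|F_r \zz^-\|^2}{\lambda_r}.\]

\begin{cor}
Let $X$ be a connected graph with at least three vertices and with Laplacian perfect state transfer between $u$ and $v$. Then $R(u,v) \leq 1$, and every edge of every path from $u$ to $v$ lies on a cycle.
\end{cor}
\begin{proof}
By Lemma \ref{lem:support}(iii), $R(u,v) \leq \|\zz^-\|^2/2 = 1$. If an edge of a path from $u$ to $v$ lay on no cycle, it would be a bridge separating $u$ from $v$, contrary to Theorem \ref{thm:bridge}.
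\end{proof}

Opposite vertices of the cycle of length four attain the bound. In a tree, effective resistance is equal to distance, which gives another way to see why transfer cannot travel far. For comparison, the result on bridges in \cite[Theorem 8]{CJSTrees} assumes that each of $u$ and $v$ is incident with a bridge separating them.

Finally, we point out where it matters that the couplings have unit strength. Lemma \ref{lem:support} holds, with the same proof, when the edges have positive integer weights, but \eqref{eq:chain} needs a bridge of weight $1$. This requirement cannot be dropped. Take a star with seven leaves, give weight $18$ to the edges at two leaves $u$ and $v$, and give weight $7$ to the other five edges. Then $L \zz^- = 18 \zz^-$. The vector $\zz^+$ lies in the space of vectors with entry $a$ at $u$ and $v$, entry $b$ at the centre and entry $c$ at the other leaves. This space has a basis of eigenvectors
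\[(a,b,c) = (1,1,1), \quad (15,5,-7), \quad (3,-11,1),\]
with eigenvalues $0$, $12$ and $84$. At $t = \pi/6$ we therefore have $\exp(\ii t L) \zz^\pm = \pm \zz^\pm$, so this weighted tree has Laplacian perfect state transfer between $u$ and $v$.

\end{document}
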